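\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\seg}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Homeo}{Homeo}

\title{A Note on Generic Chains on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain on a continuum is a way of growing it continuously out of a point, and it is generic if its orbit under the homeomorphism group is comeagre. Gutman, Tsankov and Zucker proved that closed manifolds of dimension at least $3$ have no generic chain and asked about dimension $2$. Basso, Codenotti and Vaccaro settled all compact surfaces except for the sphere and the real projective plane. We resolve these two cases by showing that no continuum with an open subset homeomorphic to the plane has a generic chain. It follows that the homeomorphism groups of the sphere and the projective plane lack the generic point property. We also show that chains on these surfaces cannot be classified by countable structures. In place of winding numbers, the proof uses the letter count of a contracted word, an invariant that also appears in the study of intervals in the Hales--Jewett Theorem.
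\end{abstract}

\section{Introduction}

Given a \emph{continuum} $X$, that is a non-empty compact connected metric space, let $\mC(X)$ be the space of its subcontinua with the Hausdorff metric. A \emph{chain} on $X$ is a maximal subset of $\mC(X)$ that is linearly ordered by inclusion. Equivalently, it is the image of a continuous non-decreasing path in $\mC(X)$ from a single point, called its \emph{root}, to $X$, see~\cite[Section~14]{IN99}. Using the Hausdorff metric once more turns the set of all chains into a compact metric space $\Phi(X)$. The Polish group $\Homeo(X)$ acts continuously on both $\mC(X)$ and $\Phi(X)$, and a chain is \emph{generic} if its orbit is comeagre. The circle has a generic chain, but most other manifolds, which we always take to be connected, are known not to have one.

\begin{theorem}[Gutman--Tsankov--Zucker~\cite{GTZ21}, Basso--Codenotti--Vaccaro~\cite{BCV25}] \label{thm:known}
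	There is no generic chain on a closed manifold of dimension at least $3$, nor on a compact surface different from the sphere and the real projective plane.
\end{theorem}

The interest in chains comes from topological dynamics. Pestov~\cite{Pe98} showed that the circle is the universal minimal flow of its group of orientation-preserving homeomorphisms, and Uspenskij~\cite{Us00} used maximal chains of closed sets to rule out the analogous statement in higher dimensions. Gutman~\cite{Gu08} then proved that $\Phi(M)$ is a minimal flow of $\Homeo(M)$ for every closed manifold $M$ of dimension at least $2$. The universal minimal flows of these groups are not metrisable~\cite{GTZ21}, and the same was recently shown for pseudo-solenoids~\cite{BK26,Iy26}. Theorem~\ref{thm:known} gives more for the closed manifolds that it covers: their groups do not even have the \emph{generic point property} of~\cite{AKL14}, which asks for a comeagre orbit in every minimal flow.

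Whether the sphere and the projective plane have a generic chain, and whether their groups have the generic point property, was left open, see~\cite[Question~1.3]{GTZ21} and~\cite[Question~1.4]{BCV25}. The arguments behind Theorem~\ref{thm:known} make chains wind many times around a suitable cycle, and they do not apply to these two surfaces. We answer the question by exhibiting an obstruction that is already present in a disc. Let $\Omega(X)$ denote the set of points of $X$ with an open neighbourhood homeomorphic to $\RR^2$.

\begin{theorem} \label{thm:main}
	Let $X$ be a continuum. Every chain with root in $\Omega(X)$ has a meagre orbit in $\Phi(X)$, and every continuum contained in $\Omega(X)$ has a meagre orbit in $\mC(X)$.
\end{theorem}

This also removes the exceptional cases from several results of~\cite{BCV25}. By a \emph{Peano continuum} we mean a locally connected continuum with more than one point. A subset $S$ of it is \emph{locally separating} if $U \setminus S$ is disconnected for some connected open set $U$.

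\begin{corollary} \label{cor:main}
	The following statements hold.
	\begin{enumerate} \setlength\itemsep{0em}
		\item[(i)] The sphere and the real projective plane have no generic chain, and their homeomorphism groups do not have the generic point property.
		\item[(ii)] The circle is the only homogeneous Peano continuum with a generic chain.
		\item[(iii)] No Peano continuum without locally separating points has a generic chain.
	\end{enumerate}
\end{corollary}

Basso, Codenotti and Vaccaro further expressed the belief that chains on the sphere are not \emph{classifiable by countable structures}. This means that there is no Borel assignment of countable structures to chains under which two chains receive isomorphic structures exactly when they share an orbit. Our second result confirms this.

\begin{theorem} \label{thm:class}
	For any closed surface $M$, neither the chains on $M$ nor the subcontinua of $M$ are classifiable by countable structures up to the action of $\Homeo(M)$. This remains true on any comeagre subset of $\Phi(M)$ or $\mC(M)$.
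\end{theorem}

For comparison, a theorem of Bing~\cite{Bi51} implies that comeagrely many subcontinua of the sphere are homeomorphic to one and the same space, the pseudo-arc. All of the complexity is therefore in the way that they are embedded.

We borrow the following notions from the work of Kam\v{c}ev and Spiegel~\cite{KS18} on combinatorial lines whose active coordinates form few intervals, which builds on that of Conlon and Kam\v{c}ev~\cite{CK18} and of Leader and R\"aty~\cite{LR18}. The \emph{contraction} $\overline{\bw}$ of a word $\bw$ keeps one letter from each maximal run of equal letters, and we write $\varphi_1(\overline{\bw})$ for the number of $1$s in it.

\begin{example}
	For $\bw = 21122212$ we have $\overline{\bw} = 21212$ and $\varphi_1(\overline{\bw}) = 2$.
\end{example}

The strategy of~\cite{KS18} is to discard everything about a word except for its contraction, which is what survives when coordinates are blown up to intervals, then to keep only the letter counts, and to obtain an obstruction from the way that insertions change these counts. We use none of the statements proved there, but contractions, counts and insertions also appear in our argument.

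\medskip

To see how words enter the problem, consider two disjoint arcs $K_1$ and $K_2$ that cross a strip several times. Listing the crossings in the order in which they lie in the strip gives a word over $\{1,2\}$. If the arcs are replaced by nearby continua, then each crossing may split into many, so the word is lost but its contraction is not. We express the count of this contraction in topological terms and show that it is essentially preserved by homeomorphisms close to the identity. Here the required closeness does not depend on how complicated $K_1$ and $K_2$ are.

We then approximate a chain by an arc and perturb the arc in two ways, each time by inserting zigzags. Long zigzags create many parallel strands, any two of which have a small count. Short zigzags create a bounded number of narrow winding corridors, and every long strand has to use one of them. Among many disjoint strands, two must share a corridor, and these have a large count. Hence no small homeomorphism takes a chain of the first kind to one of the second. Both kinds fill open sets arbitrarily close to the original chain, which forces its orbit to be meagre.

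\medskip

\noindent {\bf Outline. } In Section~\ref{sec:proof} we carry out the reductions to arcs and to the count, and we prove Theorem~\ref{thm:main} by bounding the count for the two kinds of insertion. Corollary~\ref{cor:main} and Theorem~\ref{thm:class} are deduced in Section~\ref{sec:consequences}. We close with some questions in Section~\ref{sec:remarks}.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Fix a continuum $X$ for which $\Omega = \Omega(X)$ is non-empty and write $G = \Homeo(X)$. We use $d$ for the metric of $X$ and for both Hausdorff metrics derived from it. An \emph{arc} is a continuous injection $\gamma \colon [0,1] \to X$, and
\begin{equation*}
	\seg{\gamma} = \{ \gamma[0,t] : 0 \leq t \leq 1 \}
\end{equation*}
is the set of its \emph{initial segments}. A \emph{chart} is a homeomorphism $\tau$ from $\RR^2$ onto an open subset of $X$. We will use three standard facts.
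\begin{itemize} \setlength\itemsep{0em}
	\item[(F1)] For every arc $\gamma$ in an open set $O \subset \Omega$ there is a chart $\tau$ with image in $O$ such that $\tau(x,0) = \gamma(x)$ for $0 \leq x \leq 1$.
	\item[(F2)] If $K$ is a continuum, $\pi \colon K \to \RR$ is continuous and $[a,b] \subset \pi(K)$, then $\pi(K') = [a,b]$ for some subcontinuum $K'$ of $K$.
	\item[(F3)] Inside a closed rectangle, a continuum meeting both vertical sides intersects every path that joins the horizontal sides.
\end{itemize}
The first follows from the Schoenflies Theorem~\cite{Mo77} applied in the universal cover, as the covering map is injective near a lift of $\gamma$. The second follows from the Cut Wire Theorem~\cite[Theorem~5.2]{Na92} applied to $\pi^{-1}[a,b]$, and the third from the Jordan Curve Theorem.

\subsection{The reduction to arcs}

As in~\cite{GTZ21} and~\cite{BCV25}, the starting point is a criterion of Rosendal, see~\cite{BMT17}. We need a pointwise form of its easy direction and include the proof.

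\begin{lemma} \label{lemma:rosendal}
	Let $G$ act continuously on a Polish space $Y$, let $y \in Y$ and let $V$ be a neighbourhood of the identity. Suppose that every open neighbourhood of $y$ contains non-empty open sets $W_0$ and $W_1$ with $VW_0 \cap W_1 = \emptyset$. Then the orbit of $y$ is meagre.
\end{lemma}
\begin{proof}
	Choose a symmetric open neighbourhood $V_1$ of the identity with $V_1^4 \subset V$. Countably many translates of $V_1 y$ cover the orbit of $y$. If that orbit is not meagre, then $V_1 y$ is therefore dense in some non-empty open set $U$. Pick $v \in V_1$ with $vy \in U$, so that $V_1^2 y$ is dense in the neighbourhood $v^{-1}U$ of $y$. For any non-empty open $W_0, W_1 \subset v^{-1}U$ there are then $g_0,g_1 \in V_1^2$ with $g_i y \in W_i$. Since $g_1 g_0^{-1} \in V$, this contradicts the assumption.
\end{proof}

We will look for $W_0$ and $W_1$ near a chain that begins with an arc. The following approximation is well known, compare~\cite{Gu08,GTZ21}.

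\begin{lemma} \label{lemma:arcs}
	Let $Z^* \subset \Omega$ be a continuum with more than one point and let $D$ be a chain on $Z^*$ with root $o$. For every $\delta > 0$ there is an arc $\gamma$ in $\Omega$ with $\gamma(0) = o$ and $d(\seg{\gamma},D) < \delta$.
\end{lemma}
\begin{proof}
	We first note that an arc in a connected open set $O \subset \Omega$ can be prolonged within $O$ so as to end at any given point of $O$ that it misses. Indeed, by (F1) its complement in $O$ is path-connected and can be entered from the end of the arc. The resulting path contains an arc with the same endpoints.

	Let $\varepsilon = \delta/3$ and choose members $\{o\} = Z_0 \subsetneq Z_1 \subsetneq \dots \subsetneq Z_k = Z^*$ of $D$ with $d(Z_{i-1},Z_i) < \varepsilon$. Let $O_i$ be the component containing $Z_i$ of the set of points of $\Omega$ at distance less than $\varepsilon$ from $Z_i$. These sets are open and increasing. Starting from $B_0 = \{o\}$, obtain $B_i$ by prolonging $B_{i-1}$ within $O_i$ until it contains a finite $\varepsilon$--dense subset of $Z_i$ with at least two points. Then $d(B_i,Z_i) \leq \varepsilon$ for all $i$. It follows that $d(B,Z) \leq 2\varepsilon$ whenever $B_{i-1} \subset B \subset B_i$ and $Z_{i-1} \subset Z \subset Z_i$, so a parametrisation of $B_k$ is as required.
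\end{proof}

\subsection{The reduction to the count}

Throughout this subsection and the next, $\rho \colon X \to \RR$ is a continuous function. We write
\begin{equation} \label{eq:V}
	A_r = \{ z \in X : |\rho(z)| \leq r \} \quad \text{and} \quad V = \{ g \in G : \| \rho \circ g - \rho \|_\infty < 1 \},
\end{equation}
and note that $V$ is a neighbourhood of the identity. The sets $A_r$ play the role of the strip in our sketch. For disjoint compact sets $K_1,K_2 \subset X$ we define two possibly infinite quantities.
\begin{itemize} \setlength\itemsep{0em}
	\item The \emph{lower count} $\varphi^-(K_1,K_2)$ is the number of path components of $A_3 \setminus K_2$ that meet $K_1 \cap A_0$.
	\item The \emph{upper count} $\varphi^+(K_1,K_2)$ is the number of path components of $A_2 \setminus K_2$ that meet $K_1 \cap A_1$.
\end{itemize}

\begin{example}
	Let $X$ be a large disc around the origin and let $\rho(z) = |z| - 5$. Take eight disjoint radial segments across the annulus $A_3$, label them $21122212$ in cyclic order and let $K_i$ be the union of those labelled $i$. Then both counts are equal to $\varphi_1(21212) = 2$.
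\end{example}

The margins between the two definitions absorb the effect of any element of $V$.

\begin{lemma} \label{lemma:stable}
	For all $g \in V$ and disjoint compact sets $K_1,K_2$ we have $\varphi^-(gK_1,gK_2) \leq \varphi^+(K_1,K_2)$.
\end{lemma}
\begin{proof}
	If $gp$ and $gp'$ lie in $gK_1 \cap A_0$, then $p$ and $p'$ lie in $K_1 \cap A_1$. A path from $p$ to $p'$ in $A_2 \setminus K_2$ is mapped by $g$ to a path from $gp$ to $gp'$ in $A_3 \setminus gK_2$. Hence $g^{-1}$ takes representatives of distinct path components counted on the left to representatives of distinct ones counted on the right.
\end{proof}

Let us now relate the lower count to contractions. Fix a chart $\tau$ and a rectangle $Q = [a,b] \times [y_0,y_k]$ such that $\rho \circ \tau < -3$ on one of its vertical sides and $\rho \circ \tau > 3$ on the other. Let $y_0 < y_1 < \dots < y_k$ divide $Q$ into \emph{rows} $Q_j = [a,b] \times [y_{j-1},y_j]$. A set $K \subset X$ \emph{traverses} $Q_j$ if $\tau^{-1}(K) \cap Q_j$ contains a continuum meeting both vertical sides of $Q_j$. We say that $(K_1,K_2)$ \emph{spells} the word $\bw = w_1 \dots w_k \in \{1,2\}^k$ if, for some such choice of chart and rows, $K_{w_j}$ traverses $Q_j$ for every $j$. A row is allowed to be traversed by both sets.

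\begin{lemma} \label{lemma:spell}
	Let $K_1$ and $K_2$ be disjoint compact sets. If $(K_1,K_2)$ spells a word $\bw$ that begins and ends with the letter $2$, then $\varphi^-(K_1,K_2) \geq \varphi_1(\overline{\bw})$.
\end{lemma}
\begin{proof}
	The function $\rho \circ \tau$ changes sign on any continuum that joins the vertical sides of a row. For each maximal run of $1$s in $\bw$ we can therefore mark a point of $K_1 \cap A_0$ in the image of one of the rows of that run. We show that no path in $A_3 \setminus K_2$ joins two marked points.

	Suppose that such a path starts at the point marked for the run $w_i \dots w_j$, and let $Q' = Q_{i-1} \cup \dots \cup Q_{j+1}$. The image under $\tau$ of the interior of $Q'$ is open in $X$ and contains this marked point but no other. The path must therefore reach $\tau(\partial Q')$, and we stop it when it first does so. As the images of the vertical sides are disjoint from $A_3$, it stops on the top or the bottom of $Q'$. Its final part then joins the two horizontal sides of $Q_{i-1}$ or of $Q_{j+1}$ within that row. Both of these rows are traversed by $K_2$, so the path meets $K_2$ by (F3), which is a contradiction.
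\end{proof}

A chain does not come with a distinguished pair $(K_1,K_2)$, so we quantify over families of them. A continuum in $X$ is an \emph{$r$--crossing} if $\rho$ takes both a value below $-r$ and a value above $r$ on it. Given $n \in \NN$, we call a subset of $X$
\begin{itemize} \setlength\itemsep{0em}
	\item \emph{$n$--combed} if it contains pairwise disjoint $6$--crossings $K_0,\dots,K_n$ with $\varphi^+(K_i,K_j) \leq n$ for all $i \neq j$,
	\item \emph{$n$--folded} if any pairwise disjoint $5$--crossings $K_0,\dots,K_n$ contained in it satisfy $\varphi^-(K_i,K_j) > n$ for some $i \neq j$.
\end{itemize}
Elements of $V$ take $6$--crossings to $5$--crossings, so Lemma~\ref{lemma:stable} has the following consequence. It is essential that $V$ does not depend on $n$.

\begin{corollary} \label{cor:incompatible}
	If $Z$ is $n$--combed and $T$ is $n$--folded, then $gZ \not\subset T$ for every $g \in V$.
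\end{corollary}

\subsection{Upper and lower bounds on the count near an arc}

It remains to show that both properties can be forced by arbitrarily small perturbations of a given arc.

\begin{proposition} \label{prop:main}
	Let $\gamma$ be an arc in $\Omega$ such that $\rho(\gamma(0)) < -7$ and $\max \rho \circ \gamma > 7$. There is $n \in \NN$ such that for every $\varepsilon > 0$ there are arcs $\alpha$ and $\beta$ starting at $\gamma(0)$, with $\seg{\alpha}$ and $\seg{\beta}$ within $\varepsilon$ of $\seg{\gamma}$, for which the following holds.
	\begin{enumerate} \setlength\itemsep{0em}
		\item[(i)] Some open set $\mO \subset \mC(X)$ consisting of $n$--combed continua contains both $\alpha[0,1]$ and an initial segment of $\alpha$ on which $\rho < 8$.
		\item[(ii)] Some open $n$--folded set $T \subset X$ contains $\beta[0,1]$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Let $\tau$ be a chart for $\gamma$ as in (F1) and write $h = \rho \circ \gamma$. By uniform continuity we can choose $n \geq 2$ such that
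	\begin{equation} \label{eq:n}
		|\rho(\tau(p)) - \rho(\tau(p'))| < 1/2 \quad \text{for all } p,p' \in [-1,2] \times [-1,1] \text{ with } \|p-p'\|_\infty \leq 3/n.
	\end{equation}
	Both arcs are obtained by drawing the graph of a function sideways in a thin strip, a familiar device for embedding arc-like continua in the plane, see Figure~\ref{fig:arcs}. Let $f \colon \RR \to [0,1]$ be continuous with $f(u) = 0$ for $u \leq 0$ and $f(u) = 1$ for $u \geq 1$. For $0 < \eta \leq 1/n$ define
	\begin{equation*}
		\gamma_{f,\eta}(u) = \tau(f(u),\eta u) \quad \text{and} \quad T_{f,\eta} = \{ \tau(x,\eta u) : |u| < 2,\ |x - f(u)| < \eta \}.
	\end{equation*}
	Then $\gamma_{f,\eta} \colon [0,1] \to X$ is an arc starting at $\gamma(0)$ and $T_{f,\eta}$ is an open set containing it. As $\eta \to 0$, the arcs $\gamma_{f,\eta}$ converge uniformly to $\gamma \circ f$. The sets $\gamma(f[0,u])$ are exactly the initial segments of $\gamma$, so $\seg{\gamma_{f,\eta}}$ converges to $\seg{\gamma}$. In each of the two parts below we specify $f$ and then fix $\eta$ small enough that $d(\seg{\gamma_{f,\eta}},\seg{\gamma}) < \varepsilon$.

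	We refer to $x$ as the \emph{position} and to $u$ as the \emph{time} of the point $\tau(x,\eta u)$. The times of the points of a continuum in $T_{f,\eta}$ form an interval, which we call its \emph{span}. By~\eqref{eq:n},
	\begin{equation} \label{eq:time}
		|\rho(z) - h(f(u))| < 1/2 \quad \text{for every } z \in T_{f,\eta} \text{ of time } u.
	\end{equation}

	\begin{figure}[ht]
	\begin{center}
	\begin{tikzpicture}
		\begin{scope}
			\draw[dotted] (0,-0.25) -- (5,-0.25);
			\draw[line width=0.3mm] (0,0) -- (4,0.25) -- (0,0.5) -- (4,0.75) -- (0,1) -- (4,1.25) -- (5,1.5);
			\node[below] at (0,-0.25) {\footnotesize $0$};
			\node[below] at (4,-0.25) {\footnotesize $t$};
			\node[below] at (5,-0.25) {\footnotesize $1$};
			\node at (-0.5,0.75) {$\alpha$};
		\end{scope}
		\begin{scope}[xshift=7.2cm]
			\draw[dotted] (0,-0.25) -- (5,-0.25);
			\draw[line width=0.3mm] (0,0) -- (1.5,0.125) -- (3.5,0.375) -- (1.5,0.625) -- (3.5,0.875) -- (1.5,1.125) -- (3.5,1.375) -- (5,1.5);
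			\node[below] at (0,-0.25) {\footnotesize $0$};
			\node[below] at (1.5,-0.25) {\footnotesize $a_1$};
			\node[below] at (3.5,-0.25) {\footnotesize $b_1$};
			\node[below] at (5,-0.25) {\footnotesize $1$};
			\node at (0,0.75) {$\beta$};
		\end{scope}
	\end{tikzpicture}
	\end{center}
	\caption{The two kinds of insertion, drawn in the chart $\tau$ with time running upwards.} \label{fig:arcs}
	\end{figure}

	\medskip \noindent {\bf Part (i).} Let $t$ be minimal with $h(t) = 7$ and put $u_j = j/(2n+4)$. For $0 \leq j \leq 2n+3$ set $f(u_j) = 0$ if $j$ is even and $f(u_j) = t$ if $j$ is odd. Set $f(1) = 1$, interpolate linearly and let $\alpha = \gamma_{f,\eta}$. Let $\mO$ consist of the continua in $T_{f,\eta}$ that have a point of time less than $u_1$ and a point of time greater than $u_{2n+2}$. This set is open and contains both $\alpha[0,1]$ and $\alpha[0,u_{2n+3}]$. On the latter we have $\rho < 8$ by~\eqref{eq:time}.

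	Let $Z \in \mO$. By (F2), for $0 \leq i \leq n$ there is a subcontinuum $K_i$ of $Z$ with span $[u_{2i+1},u_{2i+2}]$. At the two ends of this span $h \circ f$ is equal to $7$ and less than $-7$ respectively, so $K_i$ is a $6$--crossing by~\eqref{eq:time}. Moreover, $K_i$ lies in
	\begin{equation*}
		S_i = \tau \big( [-1,2] \times [\eta u_{2i+1}, \eta u_{2i+2}] \big),
	\end{equation*}
	and these sets are pairwise disjoint. Now $S_i$ is the union of the images of $n$ rectangles of width $3/n$. Each of these images is path-connected and misses $K_j$ for $j \neq i$. If it meets $A_1$, then it is contained in $A_2$ by~\eqref{eq:n}. Thus $K_i \cap A_1$ is covered by at most $n$ path-connected subsets of $A_2 \setminus K_j$, which gives $\varphi^+(K_i,K_j) \leq n$. We conclude that $Z$ is $n$--combed.

	\medskip \noindent {\bf Part (ii).} Call $[a,b] \subset [0,1]$ a \emph{passage} if $\{h(a),h(b)\} = \{-9/2,9/2\}$ and $|h| < 9/2$ on $(a,b)$. Distinct passages have disjoint interiors, and each is longer than $3/n$ by~\eqref{eq:n}. We can therefore list them as $[a_1,b_1],\dots,[a_m,b_m]$ with $m \leq n$. Let $f$ move from $0$ to $1$ at constant speed, always to the right except that it sweeps over each passage $2n+3$ times, alternately forwards and backwards. Let $J_k$ be the closed interval of times taken up by the sweeps over $[a_k,b_k]$. Then
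	\begin{equation} \label{eq:order}
		f \leq a_k \text{ before } J_k, \qquad a_k \leq f \leq b_k \text{ on } J_k, \qquad f \geq b_k \text{ after } J_k.
	\end{equation}
	We set $\beta = \gamma_{f,\eta}$ and $T = T_{f,\eta}$.

	We claim that the span of any $5$--crossing in $T$ contains some $J_k$. By~\eqref{eq:time}, the span contains times $u$ and $u'$ with $h(f(u)) < -9/2$ and $h(f(u')) > 9/2$. Some passage $[a_k,b_k]$ then lies strictly between $f(u)$ and $f(u')$. By~\eqref{eq:order}, one of $u$ and $u'$ comes before $J_k$ and the other after it, as claimed.

	Now take $n+1$ pairwise disjoint $5$--crossings in $T$. As $m \leq n$, two of them, which we name $K_1$ and $K_2$, have spans containing the same $J_k$. Consider the rectangle
	\begin{equation*}
		Q = [a_k + \eta, b_k - \eta] \times \eta J_k,
	\end{equation*}
	divided into $2n+3$ rows, one for each sweep. It has positive width since $b_k - a_k > 3\eta$. By~\eqref{eq:n} we have $\rho \circ \tau < -4$ on one of its vertical sides and $\rho \circ \tau > 4$ on the other.

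	Fix $i \in \{1,2\}$ and a sweep. By (F2), the set $K_i$ has a subcontinuum whose span is exactly the time interval of that sweep. Since it lies in $T$, this subcontinuum has a point of position less than $a_k + \eta$ and a point of position greater than $b_k - \eta$. A second application of (F2), now to the position, shows that $K_i$ traverses the corresponding row. Hence both sets traverse every row, and in particular $(K_1,K_2)$ spells $(21)^{n+1}\,2$. Lemma~\ref{lemma:spell} gives $\varphi^-(K_1,K_2) \geq n+1$, so $T$ is $n$--folded.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $C$ be a chain with root $o \in \Omega$. Since $\Omega$ is open, some $Z^* \in C$ is contained in $\Omega$ and has a point $z^* \neq o$. Let $D = \{Z \in C : Z \subset Z^*\}$, which is a chain on $Z^*$. Choose a continuous $\rho$ with $\rho(o) = -10$ and $\rho(z^*) = 10$, and let $V$ be given by~\eqref{eq:V}. We verify the assumption of Lemma~\ref{lemma:rosendal} for $C$ and $V$.

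	Given an open neighbourhood $U$ of $C$, choose $\delta > 0$ such that $U$ contains the closed $\delta$--ball around $C$ and $\rho > 9$ on the $\delta$--ball around $z^*$. Apply Lemma~\ref{lemma:arcs} to obtain $\gamma$, and then Proposition~\ref{prop:main} to obtain $n$, $\alpha$, $\beta$, $\mO$ and $T$, where $\seg{\alpha}$ and $\seg{\beta}$ are still at distance less than $\delta$ from $D$. In particular $\alpha[0,1]$ and $\beta[0,1]$ are at distance less than $\delta$ from $Z^*$, so that $\rho$ exceeds $9$ somewhere on $\beta[0,1]$. As $\alpha$ starts at the root of $C$, the family
	\begin{equation*}
		C_\alpha = \seg{\alpha} \cup \{ \alpha[0,1] \cup Z : Z \in C \}
	\end{equation*}
	is a chain on $X$. Each $\alpha[0,1] \cup Z$ is within $\delta$ of $Z^* \cup Z$, and $C = D \cup \{Z^* \cup Z : Z \in C\}$. It follows that $C_\alpha \in U$, and the same holds for the chain $C_\beta$ defined using $\beta$. The sets
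	\begin{align*}
		W_0 & = \{ C' \in U : \text{some } Z \in C' \text{ satisfies } Z \in \mO \text{ and } \max \rho(Z) < 8 \}, \\
		W_1 & = \{ C' \in U : \text{some } Z' \in C' \text{ satisfies } Z' \subset T \text{ and } \max \rho(Z') > 9 \}
	\end{align*}
	are open and contain $C_\alpha$ and $C_\beta$ respectively.

	Suppose that $C' \in W_0$ and $gC' \in W_1$ for some $g \in V$, as witnessed by $Z \in C'$ and $Z' \in gC'$. The continua $gZ$ and $Z'$ belong to the same chain, so one contains the other. Since $\rho < 9$ on $gZ$, we must have $gZ \subset Z' \subset T$. This contradicts Corollary~\ref{cor:incompatible}, and so the orbit of $C$ is meagre.

	For the second statement, note that the singletons form a closed nowhere dense subset of $\mC(X)$. If $Z^* \subset \Omega$ is any other continuum, let $D$ be any chain on $Z^*$, let $o$ be its root and choose $z^*$, $\rho$ and $V$ as before. Given an open neighbourhood $U$ of $Z^*$ in $\mC(X)$, the same construction gives $\alpha[0,1], \beta[0,1] \in U$. The open sets $W_0 = U \cap \mO$ and $W_1 = \{Z \in U : Z \subset T\}$ are therefore non-empty. Corollary~\ref{cor:incompatible} shows that $VW_0 \cap W_1 = \emptyset$, so Lemma~\ref{lemma:rosendal} applies again.
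\end{proof}

\section{Proofs of Corollary~\ref{cor:main} and Theorem~\ref{thm:class}} \label{sec:consequences}

\subsection{Peano continua}

We rely on the following results, the first of which is part of~\cite[Theorem~1.2]{BCV25}. A space is called \emph{planar} if it embeds in $\RR^2$.

\begin{theorem}[Basso--Codenotti--Vaccaro~\cite{BCV25}] \label{thm:BCV}
	Let $X$ be a Peano continuum.
	\begin{enumerate} \setlength\itemsep{0em}
		\item[(a)] Suppose that $X$ has no locally separating points. If no non-empty open subset of $X$ is planar, or if some planar open subset contains a simple closed curve that is not locally separating, then $X$ has no generic chain.
		\item[(b)] The circle has a generic chain. If $X$ is homogeneous and is not the circle, the sphere or the real projective plane, then it has none.
	\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
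	If $\Omega(X) \neq \emptyset$, then the chains with root in $\Omega(X)$ form a non-empty open set. A comeagre orbit would meet it, so by Theorem~\ref{thm:main} there is no generic chain on $X$. This applies to every closed surface $M$. Since the flow $\Phi(M)$ is minimal~\cite{Gu08}, we obtain (i), and then (ii) follows from Theorem~\ref{thm:BCV}(b).

	Let $X$ be as in (iii). By Theorem~\ref{thm:BCV}(a) we may assume that some non-empty open set $O$ embeds in the plane. If its image has an interior point, then $\Omega(X) \neq \emptyset$ and we are done, so assume that it has none. By Bing's theorem on brick partitions~\cite{Bi52}, there is a non-empty, connected and uniformly locally connected open set $W$ with $\overline{W} \subset O$. Its closure is a Peano continuum.

	If $U$ is a connected relatively open subset of $\overline{W}$, then $U \cap W$ is connected. Indeed, the closures of the two parts of a separation would meet at a point of $U$, and near that point uniform local connectedness would join the parts within $U \cap W$. As $X$ has no locally separating points, $(U \cap W) \setminus \{p\}$ is then connected for every $p$. This set is dense in $U \setminus \{p\}$, so $\overline{W}$ has no locally separating points either. Being planar and one-dimensional, $\overline{W}$ is a Sierpi\'nski carpet by Whyburn's characterisation~\cite{Wh58}.

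	Every non-empty open subset of the carpet contains the boundary of one of the removed squares, which is a nowhere dense simple closed curve that is not locally separating. Let $S \subset W$ be such a curve. For a closed nowhere dense set, being locally separating can be tested on arbitrarily small connected open neighbourhoods of its points. Since $W$ is open in $X$, the curve $S$ is not locally separating in $X$, and Theorem~\ref{thm:BCV}(a) completes the proof.
\end{proof}

\subsection{Turbulence}

Let a Polish group $G$ act continuously on a Polish space $Y$. Given open neighbourhoods $U$ of $y \in Y$ and $V$ of the identity, the \emph{local orbit} of $y$ consists of the points that can be reached from $y$ by repeatedly applying elements of $V$ without leaving $U$. The point $y$ is \emph{turbulent} if all of its local orbits are somewhere dense.

\begin{theorem}[Hjorth~\cite{Hj00}, see also Kechris~\cite{Ke02}] \label{thm:hjorth}
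	Suppose that all orbits are meagre and that some turbulent point has a dense orbit. Then the orbit equivalence relation is not classifiable by countable structures on any comeagre subset of $Y$.
\end{theorem}

For the rest of this section, $M$ is a closed surface and $G = \Homeo(M)$. Theorem~\ref{thm:main} provides the first assumption for both $\Phi(M)$ and $\mC(M)$, so we only need to find turbulent points. Turbulence is also the tool used in~\cite{BCV25} for chains on the other closed surfaces. By an \emph{isotopy} we mean a continuous path $(g_s)_{0 \leq s \leq 1}$ in $G$ that starts at the identity. If $g_s y \in U$ for all $s$, then $g_1 y$ lies in the local orbit of $y$ for $U$ and any $V$.

\begin{lemma} \label{lemma:isotopy}
	Let $\gamma$ and $\beta$ be arcs in $M$.
	\begin{enumerate} \setlength\itemsep{0em}
		\item[(i)] For $0 < t \leq 1$ there is an isotopy that fixes $\beta(0)$ and moves $\beta[0,t]$ onto $\beta[0,1]$ through sets of the form $\beta[0,t']$ with $t' \geq t$.
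		\item[(ii)] Let $R$ be the image of a chart and let $P,P' \subset R$ be disjoint connected open sets. If both arcs lie in $R$, start in $P$ and end in $P'$, then there is an isotopy such that the same is true of every $g_s \circ \gamma$ and such that $g_1 \seg{\gamma} = \seg{\beta}$.
		\item[(iii)] There is $g \in G$ with $g \seg{\gamma} = \seg{\beta}$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	For (i), slide along the first coordinate axis in a chart given by (F1). For (ii), isotopies supported in $P$ and $P'$ let us assume that the arcs have the same endpoints. Let $\Delta \subset R$ be a closed disc with both arcs in its interior. By the Schoenflies Theorem, some homeomorphism of $\Delta$ that fixes $\partial \Delta$ pointwise and fixes both endpoints takes one arc onto the other. The pure mapping class group of a disc with two marked points is generated by the Dehn twist about the boundary, see~\cite{FM12}, and this twist can be supported away from the arcs. After composing with a power of it, our homeomorphism is isotopic to the identity relative to $\partial \Delta$ and the endpoints, as required. For (iii), shrink both arcs by reversing (i), use the homogeneity of $M$ to bring them into one chart with the same endpoints, and apply (ii).
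\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
	Prolonging arcs as in the proof of Lemma~\ref{lemma:arcs}, we find a sequence of arcs, each an initial segment of the next, whose images converge to $M$. Their initial segments together with $M$ form a chain $C$. Its orbit is dense because $\Phi(M)$ is minimal. We show that $C$ is turbulent.

	Let $U$ be an open set containing the closed $2\delta$--ball around $C$. Take an arc $\gamma$ with $\seg{\gamma} \subset C$ and $d(\gamma[0,1],M) < \delta$, and let $\tau$ be a chart for it as in (F1). For $0 < \eta < 1/2$ write $I = (-\eta,\eta)$ and
	\begin{equation*}
		R = \tau\big( (-\eta,1+\eta) \times I \big), \quad P = \tau(I \times I), \quad P' = \tau\big( (1+I) \times I \big).
	\end{equation*}
	Let $U'$ be the open set of chains that have their root in $P$ and a member $Z \subset R$ meeting $P'$. It contains $C$. In a chain from $U'$, a member contained in $Z$ is close to $\gamma[0,x]$, where $x \in [0,1]$ is nearest to its largest first coordinate in the chart. This coordinate varies continuously from below $\eta$ to above $1-\eta$. For $\eta$ small enough, the members contained in $Z$ therefore form a set within $\delta$ of $\seg{\gamma}$. The remaining members, like those of $C \setminus \seg{\gamma}$, are then within $2\delta$ of $M$. We fix such an $\eta$, so that $U' \subset U$.

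	Let $D \in U'$ and $\varepsilon > 0$. Lemma~\ref{lemma:arcs} with $Z^* = M$ gives an arc $\beta$ starting at the root of $D$ with $d(\seg{\beta},D) < \varepsilon$. If $\varepsilon$ is small, then some initial segment $\beta[0,t]$ lies in $R$ and ends in $P'$. We move $\gamma$ onto this segment by Lemma~\ref{lemma:isotopy}(ii) and then onto all of $\beta$ by Lemma~\ref{lemma:isotopy}(i). The combined isotopy keeps $g_s C$ in $U'$, as witnessed first by $g_s \gamma[0,1]$ and then by $\beta[0,t]$. The chain $g_1 C$ consists of $\seg{\beta}$ and of supersets of $\beta[0,1]$, which are within $\varepsilon$ of $M$. Hence $d(g_1 C,D) \leq \varepsilon$. This shows that every local orbit of $C$ in $U$ is dense in $U'$, so $C$ is turbulent.

	In $\mC(M)$ we use the point $\gamma[0,1]$ for an arbitrary arc $\gamma$. Its orbit is dense by Lemma~\ref{lemma:arcs} and Lemma~\ref{lemma:isotopy}(iii). Any neighbourhood of it contains, for small $\eta$, the open set $U'$ of all continua in $R$ that meet both $P$ and $P'$. By Lemma~\ref{lemma:arcs}, the images of arcs starting in $P$ are dense in $U'$. The same two isotopies move $\gamma[0,1]$ onto any such image without leaving $U'$, so $\gamma[0,1]$ is turbulent. Both statements now follow from Theorem~\ref{thm:main} and Theorem~\ref{thm:hjorth}.
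\end{proof}

\section{Remarks and Open Questions} \label{sec:remarks}

\subsection{Subcontinua in higher dimensions}

Theorems~\ref{thm:known} and~\ref{thm:main} decide the existence of a generic chain for every closed manifold. Our result on subcontinua, however, is confined to surfaces. The lower bound in Lemma~\ref{lemma:spell} rests on (F3), and in higher dimensions the crossings of a slab are not arranged in any order from which a word could be read.

\begin{question}
	For which closed manifolds $M$ of dimension at least $3$ does $\Homeo(M)$ have a comeagre orbit in $\mC(M)$?
\end{question}

In dimension $3$ one might try to replace the short zigzags by knots, so that two strands sharing a corridor become entangled.

\subsection{Locally separating points}

By Corollary~\ref{cor:main}, a Peano continuum with a generic chain has a locally separating point. This condition is not sufficient, as Theorem~\ref{thm:main} applies to two spheres glued at a point.

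\begin{question}
	Which Peano continua have a generic chain?
\end{question}

\subsection{The Sierpi\'nski carpet}

The carpet has no generic chain, but it was left open in~\cite{BCV25} whether its chains are classifiable by countable structures. Our proof of Theorem~\ref{thm:class} moves arcs by isotopies that are not available there, so this case would need a different description of the local orbits.

\end{document}
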